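\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\I}{\mathcal{I}}

\title{On Maximum-Sum Non-Crossing Matchings, Paths, and Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Rajagopalan, and Suri (SoCG 1993) gave constant-factor approximations for the longest non-crossing perfect matching and the longest non-crossing Hamiltonian path of a planar point set, and conjectured that both problems are NP-hard. In this paper we prove both conjectures. First, we show hardness for red and blue points with multiplicities, using a comparison of matchings by hyperbolas similar to that in the work of Bereg et al.\ on maximum-sum matchings. Second, we pass to uncolored points in general position. Our main result is that finding a longest non-crossing perfect matching, Hamiltonian path, or Hamiltonian cycle is strongly NP-hard. The last of these problems asks for a simple polygon of maximum perimeter with a given vertex set. For every fixed $\delta>0$, all three problems remain NP-hard if we only ask for a $(1-|P|^{-\delta})$-approximation, where $P$ is the input set.
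\end{abstract}

\section{Introduction}

Let $P$ be a finite set of points in the plane. It is in \emph{general position} if no three of its points are collinear. We write $pq$ for the segment with endpoints $p$ and $q$, and $\|p-q\|$ for its Euclidean length. Two segments \emph{cross} if they have exactly one common point and this point is interior to both. The edges of a graph $G$ on $P$ are drawn as segments, and $\cost(G)$ is the sum of their lengths. The graph is \emph{non-crossing} if no two of its edges cross.

A perfect matching of minimum cost is non-crossing by the triangle inequality. A \emph{max-sum} matching, that is, one of maximum cost, usually has many crossings. Both can be found with Edmonds' algorithm~\cite{edmonds}. Alon, Rajagopalan, and Suri~\cite{ars} asked for the maximum among the non-crossing structures only. They obtained the approximation ratios $2/\pi$ for perfect matchings, $1/\pi$ for Hamiltonian paths, and $1/2$ for spanning trees, and they conjectured that the exact problems are NP-hard (see also~\cite{cabello}). Dumitrescu and T\'oth~\cite{dt} raised the ratio for paths to $2/(\pi+1)$, and also studied Hamiltonian cycles. The complexity of these problems is listed as open in~\cite{dsst}, and we know of no earlier hardness result for matchings, paths, or cycles.

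In this paper, we prove that these three problems are strongly NP-hard. The difficulty is that the input consists of points only. Every segment is available, and the objective favors long segments, so the usual small gadgets placed far apart would be matched to one another.

Parts of our argument resemble the way Bereg et al.~\cite{bereg} analyze max-sum matchings. They compare the two ways of matching two points to $b$ and $b'$ through the hyperbolas with foci $b$ and $b'$, and they add up such differences of distances so that the intermediate terms cancel. They also distinguish two kinds of disjoint pairs of segments. A pair in convex position is never max-sum, because the crossing diagonals are longer. A pair in which one segment points to the other can be max-sum. The first kind appears in our gadget that makes a binary choice, and the second kind in our gadget that fixes the number of edges going to each side.

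In Section~\ref{sec2}, we consider red and blue points with multiplicities. We arrange them along a zigzag so that every non-crossing matching is confined to a prescribed grid-like graph. On this graph all lengths cancel except inside the two gadgets, which gives NP-hardness with an inverse polynomial gap. In Section~\ref{sec3}, we replace each point by many points on a short parabolic arc. This removes the colors and the multiplicities, and gives a single point set that is hard for all three problems (Theorem~\ref{theo:main} and Corollary~\ref{cor:approx}).

\medskip
{\bf Remark}. Our argument needs a bound on the vertex degrees, and we make no claim about spanning trees, the third problem of~\cite{ars}. We also do not claim membership in NP, since costs are sums of square roots. The gap in our reduction makes exact comparisons of such sums unnecessary.

\subsection{Related problems}

Non-crossing structures on point sets are known to be hard to optimize under some other objectives. Examples are minimizing the longest edge of a perfect matching~\cite{bottleneck}, and minimizing or maximizing the area of a simple polygon~\cite{fekete}. It is also NP-hard to find a non-crossing Hamiltonian path or cycle when the admissible segments are listed in the input; see for instance~\cite{tuggle}.

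In another direction, there are point sets whose unrestricted longest matching, path, or cycle happens to be non-crossing~\cite{aloupis}. Barabanshchikova and Polyanskii~\cite{bp} reproved the main theorem of~\cite{bereg} by assigning a radius to each point, as in linear programming duality. The potentials in our proof of Theorem~\ref{theo:sites} play a similar role.

Our intermediate combinatorial problem asks for a planar flow whose absolute values are prescribed. The idea of encoding not-all-equal constraints in such flows, with different values on wires that must cross, goes back to the switch-flow networks of Garg and Tamassia~\cite{gt}. We give a short proof of the version that we need.

\section{Red-blue matchings with multiplicities}\label{sec2}

Let $R$ and $B$ be disjoint finite sets of red and blue points, called \emph{sites}. Each site $v$ has a positive integer \emph{multiplicity} $\mu(v)$, and the multiplicities of each color add up to the same number $n$. A \emph{matching} of the sites is a function $f\colon R\times B\to\mathbb{Z}_{\ge 0}$ whose values on the pairs containing $v$ add up to $\mu(v)$, for every site $v$. Its cost is $\cost(f)=\sum f(r,b)\|r-b\|$. We say that $f$ \emph{uses} $rb$ if $f(r,b)>0$, and that $f$ is non-crossing if no two used segments cross.

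The sites will not be in general position, so we also need a stronger notion. A graph is \emph{plane} if any two of its edges are disjoint or meet only at a common endpoint.

A non-negative matrix is \emph{monotone} if it has no two positive entries in positions $(r,b)$ and $(r',b')$ with $r<r'$ and $b>b'$. We recall the north-west corner rule.

\begin{proposition}\label{prop:monotone}
A monotone matrix is determined by its row sums and column sums.
\end{proposition}

\begin{proof}
The entry $(1,1)$ is the minimum of the first row sum and the first column sum. Otherwise, there would be positive entries $(1,b)$ and $(r,1)$ with $b,r>1$. Delete the exhausted row or column, update the sums, and apply induction.
\end{proof}

We will reduce from the following problem, which we call \textsc{Balancing}. The input has integers $s_{i,j}\ge 0$, written in unary, for $0\le i\le m$ and $1\le j\le k$. We call $(s_{i,1},\dots,s_{i,k})$ \emph{column} $i$, and require columns $0$ and $m$ to be zero. For each $i\in\{1,\dots,m\}$, the input also has a partition $\I_i$ of $\{1,\dots,k\}$ into intervals. The instance is \emph{solvable} if there are signs $\varphi_{i,j}\in\{-1,1\}$ such that
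\begin{equation}\label{eq:balance}
 \sum_{j\in I}\varphi_{i-1,j}\,s_{i-1,j}~=~\sum_{j\in I}\varphi_{i,j}\,s_{i,j}
 \qquad\text{for all } i\in\{1,\dots,m\}\text{ and } I\in\I_i.
\end{equation}

\begin{lemma}\label{lem:balancing}
\textsc{Balancing} is NP-hard.
\end{lemma}

\begin{proof}
Given triples $T_1,\dots,T_q$, it is NP-hard to decide whether their elements can be 2-colored so that no triple is monochromatic~\cite{lovasz,schaefer}. By listing each triple twice, we may assume that every element occurs at least twice. Give $T_c$ the weight $w_c=q+c$.

Column $1$ has one block for each element. The block contains one entry $w_c$ for each occurrence of the element in a triple $T_c$, followed by the sum of these entries. This sum exceeds $2q$, and hence every weight. Let $\I_1$ be the partition into blocks. As column $0$ is zero, \eqref{eq:balance} holds for a block if and only if its weights have the same sign and their sum has the opposite sign. Thus, the admissible signs of column $1$ encode the 2-colorings.

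Next, sort the column by exchanging adjacent entries $a>b$, using one new column for each of the at most $k^2$ exchanges. The partition consists of the two exchanged positions and of singletons. The four numbers $\pm a\pm b$ are distinct, so \eqref{eq:balance} says exactly that each entry keeps its sign when it moves.

The three copies of each $w_c$ are now consecutive. In the next column, replace each group $(w_c,w_c,w_c)$ by $(w_c,0,0)$ and make it an interval. Keep the other entries, as singletons. These equations can be satisfied if and only if no triple is monochromatic. Finish with a zero column and the single interval $\{1,\dots,k\}$. Its equation follows by adding all the previous ones.
\end{proof}

We now construct the sites for an instance of \textsc{Balancing} (see Figure~\ref{fig:gadgets}). Let
\[
 S=\sum_{i,j}s_{i,j},\qquad W=2S+1,\qquad H=4k+5,
\]
and let $\tau>0$ be a small number, to be fixed below. Put $z_i=1$ for even $i$ and $z_i=0$ for odd $i$. Every site will be close to one of the vertices $(i,z_i)$, $0\le i\le m$, of a zigzag.

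For $1\le i\le m$, \emph{strip} $i$ is the region between the lines $x=i-1$ and $x=i$. Let $e_i$ be the even number and $o_i$ the odd number in $\{i-1,i\}$. The \emph{coordinates of strip $i$} are the affine coordinates $(t,h)$ of the plane given by
\[
 [t,h]_i~=~\bigl(e_i+t(o_i-e_i),~1-t+\tau^3h\bigr).
\]
Reflection in the line $x=i$ maps $[t,h]_i$ to $[t,h]_{i+1}$. Define
\[
 c^i_0=[0,0]_i,\qquad c^i_H=[1,H]_i,\qquad
 c^i_h=\begin{cases}[2\tau^2,h]_i & \text{for even } h,\ 0<h<H,\\ [1-2\tau^2,h]_i & \text{for odd } h,\ 0<h<H.\end{cases}
\]
The sites are grouped into \emph{nodes}. Each node consists of one or two sites of the same color and has an integer \emph{level}.

\begin{itemize}
\item The \emph{chain} of strip $i$ has one node at each level $h\in\{0,\dots,H\}$, red for even $h$ and blue for odd $h$. Except as in the next item, this node is the single site $c^i_h$. The sites $c^i_0$ and $c^i_H$ are \emph{guards}. Two consecutive chains share the guard on their common line.

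\item Let $h=4j+2$, where $j=0$ or $j$ is the last element of an interval of $\I_i$. Then the chain node of level $h$ is a \emph{valve}. It consists of the two red sites $[\tau^2,h]_i$ and $[3\tau^2,h]_i$, and $c^i_h$ is not a site.

\item For each $s_{i,j}>0$ there is a \emph{switch} on the line $x=i$. It is red with level $h=4j-1$ if $i$ is even, and blue with level $h=4j$ if $i$ is odd. It consists of the two sites $(i\pm\tau^4,\,z_i+\tau^3h)$. Its left and right \emph{targets} are the sites $c^i_h$ and $c^{i+1}_h$, which have the other color.
\end{itemize}

A \emph{link} joins two consecutive nodes of a chain, or a switch and one of its targets. The \emph{base amount} of a link is $W$ in the first case and $s_{i,j}$ in the second. The multiplicity of a node is the sum of the base amounts of its links, and it is divided equally among the sites of the node. Thus, each site of a valve has multiplicity $W$, and each site of a switch has multiplicity $s_{i,j}$. Both colors have the same total multiplicity $n$, which does not depend on $\tau$.

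\begin{figure}[t]
\centering
\begin{tikzpicture}[rs/.style={circle,fill=red,inner sep=1.4pt},
 bs/.style={circle,draw=blue,fill=blue!25,inner sep=1.4pt},font=\small]
 \draw[gray,dotted] (0,-.2)--(0,3.8) (4,-.2)--(4,3.8);
 \draw (0,0)--(3.4,.4)--(.3,.8)--(3.4,1.2)--(.6,1.6)--(3.4,2)--(.3,2.4)--(3.4,2.8)--(.6,3.2)--(4,3.6);
 \draw (3.4,.4)--(.9,.8)--(3.4,1.2) (3.4,2)--(.9,2.4)--(3.4,2.8);
 \draw[dashed] (0,1.2)--(3.4,1.2) (4,1.6)--(.6,1.6);
 \foreach \x/\y in {0/0,.3/.8,.9/.8,0/1.2,.6/1.6,.3/2.4,.9/2.4,.6/3.2} \node[rs] at (\x,\y) {};
 \foreach \x/\y in {3.4/.4,3.4/1.2,4/1.6,3.4/2,3.4/2.8,4/3.6} \node[bs] at (\x,\y) {};
 \node[left] at (0,0) {guard}; \node[right] at (4,3.6) {guard};
 \node[left] at (0,.8) {valve}; \node[left] at (0,2.4) {valve};
 \node[left] at (0,1.2) {switch}; \node[right] at (4,1.6) {switch};
 \node at (2,-.6) {(a)};
 \begin{scope}[xshift=7.2cm]
  \draw (-.4,3)--(1.3,.4)--(.4,3);
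  \draw[dashed] (-.4,3)--(-1.3,.4)--(.4,3);
  \node[rs,label=above:$u$] at (-.4,3) {}; \node[rs,label=above:$u'$] at (.4,3) {};
  \node[bs,label=below:$c^i_h$] at (-1.3,.4) {}; \node[bs,label=below:$c^{i+1}_h$] at (1.3,.4) {};
  \node at (0,-.6) {(b)};
 \end{scope}
 \begin{scope}[xshift=11.2cm]
  \draw[gray,dotted] (0,.4)--(.6,3.1);
  \draw (-1.2,.4)--(.6,3.1)--(1.2,.4)--(.4,2.2)--cycle;
  \node[rs] at (.6,3.1) {}; \node[rs] at (.4,2.2) {};
  \node[bs,label=below:$c^i_{h-1}$] at (-1.2,.4) {}; \node[bs,label=below:$c^i_{h+1}$] at (1.2,.4) {};
  \node at (0,-.6) {(c)};
 \end{scope}
\end{tikzpicture}
\caption{\small Schematic views. (a) A strip in its own coordinates, for $k=1$, with each switch drawn as one point. (b) A switch. (c) A valve.}
\label{fig:gadgets}
\end{figure}

Let $L=m+H+4$ and $N=100nL^2$, and fix $\tau=1/N$. Each coordinate of a site is an integer polynomial in $\tau$ whose coefficients have absolute values adding up to at most $L$. For the orientation determinant of three sites, and for a difference of coordinates, this sum is at most $8L^2$. Such a polynomial has constant sign on $(0,1/N]$, and these signs determine how any two segments between sites intersect. Hence, it suffices to prove the next two lemmas as $\tau\to 0$, with the instance fixed.

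The \emph{nodes of strip $i$} are its chain nodes and the switches on its two bounding lines. In the coordinates of the strip, the $h$-coordinate of a switch site differs from its level by $\tau$. This gives the following fact.

\begin{quote}
$(\ast)$ In the coordinates of a strip, the sites of its red and blue nodes of level $h$ tend to $(0,h)$ and $(1,h)$, respectively. Different nodes of the strip with the same color have different levels.
\end{quote}

Moreover, any non-negative amounts on the links of one strip form a monotone matrix, when the nodes are ordered by level. Indeed, if a link has red level $r$ and blue level $b$, then either $b=r$, or $b=r\pm 1$ and $r$ is even. Two links with $r<r'$ and $b>b'$ would need $b=r+1$, $b'=r'-1$, and $r'=r+1$. This is impossible, as $r$ and $r'$ would both be even.

\begin{lemma}\label{lem:rigid}
A non-crossing matching of the sites uses only segments between linked nodes.
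\end{lemma}

\begin{proof}
Let $f$ be a non-crossing matching, and let \emph{corner} $i$ be the set of sites that tend to $(i,z_i)$. We proceed in three steps.

\emph{Step 1.} Two segments from red corners $a<a'$ to blue corners $b>b'$, respectively, tend to the diagonals of a trapezoid, so they cross. Hence, the amounts that $f$ places between corners form a monotone matrix. The base amounts join only consecutive corners, so they also give a monotone matrix, and it has the same row and column sums. By Proposition~\ref{prop:monotone}, the two matrices are equal. In particular, $f$ joins only consecutive corners.

\emph{Step 2.} For $0<i<m$, corner $i$ consists of a guard, some switches, a \emph{left wing} of further chain sites from strip $i$, and a \emph{right wing} of further chain sites from strip $i+1$. We claim that no site $p$ of the right wing is joined to corner $i-1$.

Assume first that $i$ is even. Take the guard as the origin, and use coordinates $(\xi,\eta)$ with respect to the basis $(1,-1),(-1,-1)$. Segments from corner $i$ to corner $i+1$ have direction $(1,0)+O(\tau^2)$, and those to corner $i-1$ have direction $(0,1)+O(\tau^2)$. A wing site of level $h$ has coordinates
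\[
 \bigl(\alpha\tau^2-\tfrac h2\tau^3,~-\tfrac h2\tau^3\bigr)\ \text{ in the right wing},\qquad
 \bigl(-\tfrac h2\tau^3,~\alpha\tau^2-\tfrac h2\tau^3\bigr)\ \text{ in the left wing},
\]
where $\alpha\in\{1,2,3\}$ and $h\ge 2$. For odd $i$, the same formulas hold after reflecting in a horizontal line and replacing $h$ by $H-h$.

Let $p'$ be the guard or a site of the left wing. Then
\[
 \xi(p)-\xi(p')~\ge~\tau^3\qquad\text{and}\qquad \eta(p')-\eta(p)~\ge~\tau^3,
\]
and both differences are $O(\tau^2)$. Over a distance $O(\tau^2)$, the segments deviate from the axis directions by only $O(\tau^4)$. Therefore, every segment from $p$ to corner $i-1$ crosses every segment from $p'$ to corner $i+1$.

Suppose that $f$ joins $p$ to corner $i-1$. Then the guard and the left wing are matched entirely to corner $i-1$. If the left wing has total multiplicity $M$, the amount between corners $i-1$ and $i$ is thus at least $M+2W$. By Step~1, this amount equals $M+W+\sum_j s_{i,j}<M+2W$. This contradiction proves the claim. Symmetrically, the left wing is not joined to corner $i+1$.

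\emph{Step 3.} By Step~2, the part of $f$ between corners $i-1$ and $i$ involves only nodes of strip $i$. By $(\ast)$, its amounts between nodes form a monotone matrix $F$. Consider the row and column sums of $F$. A chain node other than a guard contributes its whole multiplicity. A switch with base amount $s$ contributes between $0$ and $2s$. The total from each corner is fixed by Step~1, so each guard contributes between $W-S$ and $W+S$.

We build a matrix $F'$ with the same sums that is supported on links. Put the contribution of each switch on its link in the strip. Then go up the chain from level $0$, giving each link the amount still required by its lower node. Each of these amounts differs from $W$ by at most $2S$, so it is positive. The sum at the last guard is also correct, because the red and blue totals agree. Since $F'$ is monotone, Proposition~\ref{prop:monotone} gives $F=F'$.
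\end{proof}

\begin{lemma}\label{lem:plane}
Choose one target for each switch. Let $\Gamma$ consist of all segments between sites of consecutive chain nodes, and of the two segments from each switch to its chosen target. Then $\Gamma$ is a connected plane graph on the sites.
\end{lemma}

\begin{proof}
Each chain is connected, consecutive chains share a guard, and every switch site is attached to a chain. Hence, $\Gamma$ is connected.

Consider two edges on links of the same strip. If they have no common node, their limits in $(\ast)$ are disjoint by monotonicity, and so are the edges. The four edges at a valve bound a simple quadrilateral, because $[3\tau^2,h]_i$ is interior to the triangle with vertices $[\tau^2,h]_i$, $c^i_{h-1}$, and $c^i_{h+1}$. The two edges at a switch share their target and are not collinear. In the remaining case, the two edges share a site and their other endpoints have different levels, so they are not collinear either.

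An edge of a strip stays inside the strip and meets its boundary only at a guard, except possibly for a piece of length $O(\tau^4)$ at a switch. In the coordinates of the neighboring strip, this piece tends to the limit point of the switch. The switch has no edge in that strip, so by $(\ast)$ this point is not in the limit of any edge of that strip. Thus, edges of different strips meet only at guards.
\end{proof}

So far, lengths have played no role. We now apply the map $(x,y)\mapsto(N^4x,N^5y)$ to all points, keeping their names, and measure lengths after this map. The map preserves both lemmas and the mirror symmetry between consecutive strips. Let $D=N^5$. All sites and all points $c^i_h$ now have integer coordinates. Since $LN^4\le D/(100n)$,
\begin{equation}\label{eq:close}
 \|r-(0,D)\|\le \frac{D}{100n}\ \text{ for all } r\in R,\qquad
 \|b\|\le \frac{D}{100n}\ \text{ for all } b\in B.
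\end{equation}
In particular, all distances between these points are at most $2D$. Put
\[
 \gamma=(8D)^{-15}.
\]
A signed sum of at most four such distances is an algebraic integer of degree at most $16$, whose conjugates have absolute value at most $8D$. If it is non-zero, then its norm is a non-zero integer, and so the sum has absolute value at least $\gamma$.

The next lemma shows that the two sites of a valve are separated by the hyperbola branch through $c^i_h$ with foci $c^i_{h-1}$ and $c^i_{h+1}$.

\begin{lemma}\label{lem:hyperbola}
For a valve of level $h$ in strip $i$, let $g(p)=\|p-c^i_{h+1}\|-\|p-c^i_{h-1}\|$. The sites of the valve can be named $p^-$ and $p^+$ so that
\[
 g(p^-)+\gamma~\le~g(c^i_h)~\le~g(p^+)-\gamma.
\]
\end{lemma}

\begin{proof}
The midpoint of the foci is $o=[1-2\tau^2,h]_i$. The two sites lie on an open ray from $o$, with $c^i_h$ strictly between them. The line through the foci is vertical, and the ray is neither vertical nor horizontal. Hence, each level set of $g$ that meets the ray is a branch of a non-degenerate hyperbola with center $o$. A ray from the center meets such a hyperbola at most once. So $g$ is injective and continuous on the ray, and thus strictly monotone. The two differences are non-zero signed sums of four distances, so they are at least $\gamma$.
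\end{proof}

We call $p^-c^i_{h-1}$ and $p^+c^i_{h+1}$ the \emph{preferred} segments of the valve.

\begin{theorem}\label{theo:sites}
There is a number $\Pi\ge nD-D/50$, computable to any inverse polynomial precision in polynomial time, with the following properties.
\begin{enumerate}
\item[(i)] If the instance of \textsc{Balancing} is solvable, there are a connected plane graph $\Gamma$ on the sites, with only red-blue edges, and a matching of cost $\Pi$ that uses only edges of $\Gamma$.
\item[(ii)] Otherwise, every non-crossing matching of the sites has cost at most $\Pi-\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
We give each site $v$ a potential $\pi(v)$, and put $\Pi=\sum_v\mu(v)\pi(v)$. Define the \emph{excess} of a segment by $\operatorname{ex}(rb)=\|r-b\|-\pi(r)-\pi(b)$. Every matching $f$ satisfies
\begin{equation}\label{eq:excess}
 \cost(f)~=~\Pi+\sum_{r,b}f(r,b)\operatorname{ex}(rb).
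\end{equation}

\emph{Chains.} Let $\pi_0=0$ and $\pi_{h+1}=\|c^i_h-c^i_{h+1}\|-\pi_h$. By mirror symmetry, these numbers do not depend on $i$. Give each site $c^i_h$ the potential $\pi_h$. Segments between consecutive single-site chain nodes then have excess $0$.

\emph{Valves.} Let $\pi(p^\pm)=\|p^\pm-c^i_{h\pm1}\|-\pi_{h\pm1}$, so that the preferred segments have excess $0$. Since $g(c^i_h)=\pi_{h+1}-\pi_{h-1}$, Lemma~\ref{lem:hyperbola} gives
\[
 \operatorname{ex}(p^+c^i_{h-1})=g(c^i_h)-g(p^+)\le-\gamma,\qquad
 \operatorname{ex}(p^-c^i_{h+1})=g(p^-)-g(c^i_h)\le-\gamma.
\]

\emph{Switches.} Let $u$ and $u'$ be the sites of a switch of level $h$, each of multiplicity $s$. Together with the two targets, they form an isosceles trapezoid. Let $\lambda^+$ be the length of its diagonals and $\lambda^-$ that of its legs. Then $\lambda=\lambda^+-\lambda^-$ is positive, and so $\lambda\ge\gamma$. Put $\pi(u)=\pi(u')=(\lambda^++\lambda^-)/2-\pi_h$. The diagonals have excess $\lambda/2$, and the legs have excess $-\lambda/2$.

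Consider the matching that puts the base amount on every link, using the preferred segments of the valves and the legs of the switches. By~\eqref{eq:excess} its cost is at most $\Pi$, and by~\eqref{eq:close} its cost is at least $nD-D/50$. This proves the bound on $\Pi$. The formulas above compute $\Pi$ from polynomially many square roots.

Now let $f$ be non-crossing, so that it uses only links by Lemma~\ref{lem:rigid}. The two diagonals of a switch cross, so $f$ uses at most one of them, with an integer amount $a\le s$. The contribution of the switch to~\eqref{eq:excess} is
\[
 a\lambda/2-(2s-a)\lambda/2~=~-(s-a)\lambda.
\]
This is $0$ if the whole switch is matched to one target, and at most $-\gamma$ otherwise. Call a matching \emph{tight} if it uses only links, matches each switch entirely to one target, and uses only the preferred segments of each valve. We have shown that tight matchings cost $\Pi$, and that all other non-crossing matchings cost at most $\Pi-\gamma$. By Lemma~\ref{lem:plane}, it remains to prove that a tight matching exists if and only if the instance is solvable.

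Encode a choice of targets by signs: let $\varphi_{i,j}=(-1)^i$ if the switch of $s_{i,j}$ goes to the right, and $\varphi_{i,j}=-(-1)^i$ if it goes to the left. In a tight matching, both links of every valve carry $W$. The chain links below the lowest valve and above the highest valve then carry $W$ as well, and this meets the multiplicities there, including those of the guards.

Fix a strip $i$ and an interval $I=\{j_1,\dots,j_2\}\in\I_i$. The chain sites between the two corresponding valves have levels from $h_1=4j_1-1$ to $h_2=4j_2+1$. Let $W+d_h$ be the amount on the chain link between levels $h$ and $h+1$. Let $\sigma_h$ be the amount on the switch link at $c^i_h$ minus its base amount, or $0$ if there is no such link. The remaining multiplicity conditions are
\[
 d_{h_1-1}=d_{h_2}=0,\qquad d_{h-1}+d_h+\sigma_h=0\quad\text{for } h_1\le h\le h_2.
\]
They have a solution if and only if $\sum_{h=h_1}^{h_2}(-1)^h\sigma_h=0$. In that case the solution is integral and $|d_h|\le S<W$, so all amounts are positive. The switches on the line $x=i-1$ give the values $\sigma_h=(-1)^{i-1}\varphi_{i-1,j}s_{i-1,j}$, and those on $x=i$ give $\sigma_h=(-1)^{i-1}\varphi_{i,j}s_{i,j}$, for $j\in I$. Their levels are odd on one line and even on the other. Hence, the condition is exactly equation~\eqref{eq:balance} for $i$ and $I$.
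\end{proof}

\section{On the Conjecture of Alon, Rajagopalan, and Suri}\label{sec3}

In this section, we turn the sites into an ordinary point set $P$. Note that $n$, $D$, and $1/\gamma$ are integers bounded by a polynomial in the size of the instance. Let
\[
 \theta=\frac{\gamma}{16n},\qquad\text{and let } K\ge \frac{96n^2D}{\gamma}\ \text{ be an integer.}
\]
We replace each site $v$ by a \emph{cluster} of $K\mu(v)$ points. Number the new points from $1$ to $2Kn$, and take a prime $\ell$ with $2Kn<\ell\le 4Kn$. Put $\Lambda=6\ell^3/\theta$, which is a multiple of $\ell$. If point number $a$ belongs to the cluster of $v$, place it at
\[
 v+\frac1\Lambda\bigl((4\ell^2+1)\,a,~\kappa_v\,a^2\bigr),\qquad
 \text{where }\kappa_v=\begin{cases}1&\text{if $v$ is red,}\\ 1-\ell&\text{if $v$ is blue.}\end{cases}
\]
Each cluster lies within distance $\theta$ of its site, on a parabolic arc whose slopes have absolute value less than $1/2$. The parabola opens upward for red sites and downward for blue sites.

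After scaling by $\Lambda$, point number $a$ has integer coordinates congruent to $(a,a^2)$ modulo $\ell$. The orientation determinant of three points is then a non-zero Vandermonde determinant modulo $\ell$. Hence, $P$ is in general position. This use of a parabola is due to Erd\H{o}s (see~\cite{roth}).

The number $\theta$ is small in two senses. First, moving the endpoints of two vectors between sites by at most $\theta$ changes their determinant by at most $8D\theta+4\theta^2<1$. So non-zero determinants keep their signs, and crossing segments still cross. Second, a site has distance at least $1/(2D)>2\theta$ from any segment between sites that does not contain it. So disjoint segments stay disjoint, and they avoid the convex hulls of the clusters of all sites that they avoided before.

We begin with the upper bound, which treats the three problems together.

\begin{lemma}\label{lem:upper}
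If the instance is not solvable, then every non-crossing graph $G$ on $P$ with maximum degree at most $\Delta$ satisfies $\cost(G)\le\Delta K(\Pi-3\gamma/4)$.
\end{lemma}

\begin{proof}
For $r\in R$ and $b\in B$, let $f(r,b)$ be the number of edges of $G$ between the two clusters, divided by $\Delta K$. The values of $f$ at a site $v$ add up to at most $\mu(v)$. No two segments in the support of $f$ cross, since otherwise two edges of $G$ would cross.

The graph $G$ has at most $\Delta Kn$ edges. By~\eqref{eq:close}, an edge whose endpoints come from sites of the same color has length at most $D/2+2\theta$. Therefore,
\begin{equation}\label{eq:upper}
 \frac{\cost(G)}{\Delta K}~\le~ w(f)+\frac{nD}{2}+2n\theta,
 \qquad\text{where } w(f)=\sum_{r,b}f(r,b)\Bigl(\|r-b\|-\frac D2\Bigr).
\end{equation}
Maximize $w$ over all non-negative functions that vanish outside the support of $f$ and have sum at most $\mu(v)$ at every site $v$. The incidence matrix of a bipartite graph is totally unimodular, so there is an integral maximizer $f'$.

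If the values of $f'$ add up to $n$, then $f'$ is a non-crossing matching of the sites. Theorem~\ref{theo:sites} gives $w(f')+nD/2=\cost(f')\le\Pi-\gamma$. Otherwise, the values add up to at most $n-1$, and by~\eqref{eq:close},
\[
 w(f')+\frac{nD}{2}~\le~(n-1)\Bigl(\frac D2+\frac{D}{50n}\Bigr)+\frac{nD}{2}
 ~\le~ nD-\frac D2+\frac D{50}~\le~\Pi-\gamma.
\]
As $w(f)\le w(f')$ and $2n\theta=\gamma/8$, the bound follows from~\eqref{eq:upper}.
\end{proof}

Suppose now that the instance is solvable, and let $\Gamma$ be the graph of Theorem~\ref{theo:sites}(i). The edges of $\Gamma$ at a red site all go downward, and those at a blue site all go upward. So at each site they have a left-to-right order. A \emph{copy} of an edge $rb$ of $\Gamma$ is a segment from the cluster of $r$ to the cluster of $b$. A set of copies is \emph{ordered} if it satisfies two conditions:
\begin{itemize}
\item Whenever $e$ precedes $e'$ at a site, the copies of $e$ end strictly to the left of the copies of $e'$ in the cluster of that site.
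\item No two copies of the same edge have their endpoints in strictly opposite left-to-right orders in the two clusters.
\end{itemize}

\begin{lemma}\label{lem:ordered}
An ordered set of copies is non-crossing. Moreover, a copy meets the convex hulls of the clusters only at its two endpoints.
\end{lemma}

\begin{proof}
By~\eqref{eq:close}, the $x$-coordinate along a copy is an affine function of $y$ with slope of absolute value at most $1$. Thus, a copy leaves its red endpoint strictly below the tangent to the parabola, whereas the cluster lies on or above this tangent. The blue endpoint is symmetric. The other clusters are avoided because $\Gamma$ is plane and connected, so no edge of $\Gamma$ contains a third site. This proves the second statement.

Copies of disjoint edges are disjoint, and copies with a common endpoint do not cross. By symmetry, it remains to consider copies $pq$ and $p'q'$ with four distinct endpoints, where $p$ is to the left of $p'$ in the same red cluster. The heights of $p$ and $p'$ differ by less than half of their horizontal distance. So $pq$ is strictly to the left of $p'q'$ at the greatest height common to both segments.

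If $q$ and $q'$ are in the same cluster, the same argument applies at the least common height, and the copies are disjoint. Otherwise, they are copies of edges $rb$ and $rb'$, with $rb$ preceding $rb'$. The determinant of $b-r$ and $b'-r$ is non-zero, so that of $q-p$ and $q'-p'$ has the same sign. Hence, the horizontal distance between the copies increases downward, and they are again disjoint.
\end{proof}

The paths in the next proof alternate across a separating line, as do those in~\cite{ars,dt}.

\begin{lemma}\label{lem:lower}
If the instance is solvable, then $P$ has a non-crossing perfect matching of cost at least $K(\Pi-\gamma/4)$. It also has a non-crossing Hamiltonian cycle and a non-crossing Hamiltonian path, each of cost at least $2K(\Pi-\gamma/4)$.
\end{lemma}

\begin{proof}
Let $f$ be the matching of cost $\Pi$ on $\Gamma$. Divide each cluster, from left to right, into blocks of $Kf(e)$ points, following the order of the edges $e$ at its site. Match the two blocks of each edge in order. By Lemma~\ref{lem:ordered}, this is a non-crossing perfect matching. Its cost is at least $K(\Pi-2n\theta)=K(\Pi-\gamma/8)$.

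For the cycle, fix a spanning tree $T$ of $\Gamma$. Allocate the points of each cluster anew, from left to right and following the order of the edges. An edge $e$ receives:
\begin{itemize}
\item first, if $e\in T$, a \emph{connecting pair} of two consecutive points in each of its clusters;
\item then, if $f(e)>0$, points $p_1,\dots,p_t$ in its red cluster and $q_1,\dots,q_{t-1}$ in its blue cluster, where $t=Kf(e)-2n-3\ge 2$. They form the path $Z_e=p_1q_1p_2\cdots q_{t-1}p_t$.
\end{itemize}
Each site has degree at most $n$ in $T$, and is incident to an edge with $f(e)>0$. So there are enough points, and at least three remain unallocated at the right end of each cluster.

For each site $v$, let $C_v$ be the convex polygon on the points of its cluster that are not interior vertices of a path $Z_e$. Each connecting pair is a side of its polygon. So is the pair of endpoints $p_1p_t$ of each $Z_e$, and all these sides are different. Replace each side $p_1p_t$ by its path $Z_e$. We get one cycle for each site, and these cycles partition $P$.

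For each edge of $T$, delete the two sides given by its connecting pairs, and join the pairs left point to left point and right point to right point. Each such operation merges two different cycles, because $T$ is a tree. The result is a Hamiltonian cycle of $P$. Its edges are sides of the pairwise disjoint convex polygons $C_v$, together with an ordered set of copies. By Lemma~\ref{lem:ordered}, it is non-crossing.

The path $Z_e$ has $2Kf(e)-4n-8$ edges, and there are at most $n$ such paths. Their total length is therefore at least
\[
 2K(\Pi-2n\theta)-n(4n+8)\cdot 2D~\ge~2K\Bigl(\Pi-\frac\gamma8\Bigr)-24n^2D~\ge~2K\Bigl(\Pi-\frac\gamma4\Bigr),
\]
by the choice of $K$. Deleting from the cycle an edge that belongs to no $Z_e$ gives the Hamiltonian path.
\end{proof}

Lemmas~\ref{lem:balancing}, \ref{lem:upper}, and~\ref{lem:lower} together give our main results.

\begin{theorem}\label{theo:main}
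Let $P$ be a set of points in general position in the plane, with integer coordinates bounded by a polynomial in $|P|$, and let $X$ be an integer. For each of the following structures, it is NP-hard to decide whether $P$ has one of total length at least $X$:
\begin{enumerate}
\item[(a)] a non-crossing perfect matching;
\item[(b)] a non-crossing Hamiltonian path;
\item[(c)] a non-crossing Hamiltonian cycle.
\end{enumerate}
Statement (a) also holds for matchings between red and blue points that are separated by a line.
\end{theorem}

\begin{proof}
Take $K=96n^2D/\gamma$, and scale the set constructed above by $\Lambda$. This takes polynomial time, and the coordinates are integers bounded by a polynomial in $|P|=2Kn$. Let $\Delta=1$ in (a), and $\Delta=2$ in (b) and (c). The optimum is at least $\Lambda\Delta K(\Pi-\gamma/4)$ if the instance of \textsc{Balancing} is solvable, and at most $\Lambda\Delta K(\Pi-3\gamma/4)$ otherwise. These numbers differ by more than $4$, so we can compute an integer $X$ strictly between them in polynomial time.

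For the last statement, give each point the color of its site. The line $y=\Lambda D/2$ separates the colors, and the matching of Lemma~\ref{lem:lower} has only red-blue edges.
\end{proof}

\begin{corollary}\label{cor:approx}
For every fixed $\delta>0$, it is NP-hard to approximate the longest non-crossing perfect matching, Hamiltonian path, or Hamiltonian cycle of $P$ within the factor $1-|P|^{-\delta}$. In particular, none of these problems has a fully polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$.
\end{corollary}

\begin{proof}
Increase $K$, keeping it polynomially bounded, so that $K^{\delta}\ge 16nD/\gamma$. If the instance is solvable, then $\Pi$ is the cost of a matching of the sites, so $\Pi\le 2nD$. Before scaling, an approximate solution then has cost at least
\[
 (1-K^{-\delta})\,\Delta K\Bigl(\Pi-\frac\gamma4\Bigr)~\ge~\Delta K\Bigl(\Pi-\frac{3\gamma}{8}\Bigr).
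\]
If the instance is not solvable, every solution has cost at most $\Delta K(\Pi-3\gamma/4)$. Evaluating the cost to inverse polynomial precision distinguishes the two cases.
\end{proof}

\end{document}
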